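\documentclass[11pt,notitlepage,aps,prd,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm,slashed,hyperref}
\newcommand{\bk}{\bm k}
\newcommand{\bp}{\bm p}
\newcommand{\bl}{\bm l}
\newcommand{\bq}{\bm\kappa}
\newcommand{\xb}{\bar x}
\newcommand{\Ord}{\mathcal O}

\begin{document}

\title{Electroweak Impact Factors for Future Lepton Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At multi-TeV lepton colliders, vector-boson fusion is commonly described by electroweak parton distribution functions (EW PDFs) or by the Effective Weak Boson Approximation (EWA). Both assume a momentum transfer far above the weak scale. However, most $W$ and Higgs pairs have transverse momenta of the order of the weak scale, even at very large invariant mass. Current predictions need a tuned factorization scale, miss the recoil, and diverge for $W$ pairs. In this paper, we derive a factorization formula that does not make this assumption. For any pair of massive Standard Model bosons, it reproduces the complete tree-level $2\to4$ cross section up to $\Ord(1/s)$, at arbitrary fixed momentum fractions and transverse momenta. It contains no factorization scale. For $W$ pairs, the PDFs are replaced by a $2\times2$ matrix of elementary functions, and the rate is finite without a lower cut. For Higgs pairs, we show why the EWA gives the correct mass spectrum while missing the leading-$p_T$ tail by a factor of up to three. We also obtain the forward distributions of top-quark and tau-neutrino pairs.
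\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Far above the electroweak scale, a charged lepton readily radiates weak bosons along its direction of flight. At a lepton collider in the 10~TeV range, collisions of these bosons become a main source of heavy particles. A factorized description separates the radiation from the collision, and it is the starting point for resummation.

The oldest such description is the Effective Weak Boson Approximation (EWA)~\cite{Dawson,Kane}. It has been justified for collisions whose momentum transfer greatly exceeds both $m_W$ and the recoil of the beam remnants~\cite{Kunszt,Borel}. Electroweak parton distribution functions (EW PDFs) extend it by resumming collinear logarithms~\cite{Bauer,HMX,LePDF}.

Recently, Han, Kilian, Ma, M\k{e}ka{\l}a, Reuter and Xie implemented EW PDFs in \texttt{Whizard} and compared them with full tree-level matrix elements~\cite{Han}, following a similar study of the EWA~\cite{Dahlen}. They found good agreement for several mass spectra, but three problems remain. The factorization scale is selected by comparison with the full result. The transverse momentum of the leading particle is poorly described. Finally, the rate for $W^+W^-\nu\bar\nu$ is infinite. With a 20~GeV cut and the scale $\sqrt{\hat s}/2$, it is still too large by more than an order of magnitude. Similar difficulties are reported in Refs.~\cite{Frixione,Dittmaier}. Bigaran and Ruiz~\cite{Bigaran} computed power corrections to the PDFs and obtained a good description of like-sign $W$ pairs, using $p_T>150$~GeV and an incoherent estimate of fragmentation.

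In the current paper, we keep the momentum transfer, the recoil and the boson masses at the same order, and expand only in $1/s$. The complete amplitude then factorizes into two impact factors, which we compute for all massive Standard Model (SM) bosons. This removes all three problems in the forward region, which dominates boson-pair production.

The impact-factor method comes from QED~\cite{ChengWu,BKS,Baier}. The three-term structure found below is that of gluon bremsstrahlung~\cite{GB}, and its building blocks are known electroweak splitting amplitudes~\cite{Chen,Nardi}. Impact factors for weak-boson emission are known when the exchanged particle is a gluon, which does not couple to the emitted boson~\cite{Andersen,Bandeira}. The closest electroweak work is that of Bartels, Lipatov and Peters~\cite{BLP}, who extended the multi-Regge amplitudes of Ref.~\cite{FKL} to the SM. Their production vertices correspond to our limit of vanishing momentum fractions. A pair at fixed $\hat s/s$ requires finite fractions. To our knowledge, the electroweak result for that case and the cross sections that follow from it are new.

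Our results have limitations. They hold at tree level, the order of the reference calculations in Ref.~\cite{Han}, and contain no resummation. They do not cover the pair threshold or wide-angle scattering. The work is analytic: every number below is either an evaluation of a closed formula or taken from the literature.

In Sec.~\ref{sec:frame}, we state and derive the factorization formula. Higgs and $W$ pairs are discussed in Sec.~\ref{sec:vector}, and fermion pairs in Sec.~\ref{sec:fermion}. We conclude in Sec.~\ref{sec:concl}.

\section{The Electroweak Impact Factors and Their Derivation}
\label{sec:frame}

\subsection{The Impact-Factor Framework}

We consider massless leptons and on-shell bosons $B_i\in\{W,Z,H\}$ in
\begin{equation}
\ell_1(P_1)\,\ell_2(P_2)\to\ell_1'(l_1)\,B_1(K_1)\;\ell_2'(l_2)\,B_2(K_2).
\end{equation}
The momentum fractions are $x_1=2K_1\cdot P_2/s$ and $x_2=2K_2\cdot P_1/s$, and $\xb=1-x$. The bosons have transverse momenta $\bp_i$ and the leptons $\bl_i$. The momentum exchanged between the two sides is
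\begin{equation}
\bk=\bp_1+\bl_1=-\bp_2-\bl_2 .
\end{equation}
We take $s\to\infty$ at fixed $x_i\in(0,1)$, $\bp_i$ and $\bk$, with no ordering among the transverse momenta and masses. The squared pair mass is $\hat s=x_1x_2s+\Ord(s^0)$.

We use real gauge fields of definite mass and absorb the couplings into the generators, $D_\mu=\partial_\mu-iA^a_\mu t^a$. Here $t^a$ acts on the leptons, with antileptons in the conjugate representation. The adjoint generators are defined by $[t^V,t^{B'}]=\sum_Bt^B\,T^V_{BB'}$. The generators $\theta^a$ act on the four real scalars. With $v$ the vacuum vector, the Goldstone boson of $B$ lies along the unit vector $\hat u^B=-i\theta^Bv/m_B$, and the Higgs boson along $\hat u^H=v/|v|$. For a boson of helicity $\lambda$ we set
\begin{equation}
(R^V_\pm)_{BB'}=T^V_{BB'},\qquad (R^V_0)_{BB'}=\hat u^B\cdot\theta^V\hat u^{B'} .
\end{equation}
The Higgs boson has $\lambda=0$ and $t^H=0$.

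Up to a constant phase for each $\lambda$, the splitting amplitudes of a left-handed lepton are~\cite{Chen,Nardi}
\begin{equation}
(\chi_-,\chi_+,\chi_0)(\bq;m)=\frac{(\bq\cdot\bm e_-^*,\ \xb\,\bq\cdot\bm e_+^*,\ \xb\,m)}{\sqrt{4\pi^3x}\;D(\bq;m)},
\qquad D(\bq;m)=\bq^2+\xb m^2 ,
\label{eq:chi}
\end{equation}
where $\bm e_\pm=(1,\pm i)/\sqrt2$. For the opposite lepton helicity, the factor $\xb$ moves from $\chi_+$ to $\chi_-$.

Our main result is the following. For fixed helicities, the complete tree-level cross section is
\begin{equation}
\frac{d\sigma}{dx_1d^2\bp_1\,dx_2d^2\bp_2\,d^2\bk}
=\frac1{4\pi^2}\left|\sum_V\frac{\Phi^V_{B_1\lambda_1}(x_1,\bp_1,\bk)\,\Phi^V_{B_2\lambda_2}(x_2,\bp_2,-\bk)}{\bk^2+m_V^2}\right|^2+\Ord(1/s),
\label{eq:master}
\end{equation}
with the impact factors
\begin{equation}
\Phi^V_{B\lambda}=\sum_{B'}(R^V_\lambda)_{BB'}\,t^{B'}\chi_\lambda(\bp-\bk;m_{B'})
+t^Vt^B\chi_\lambda(\bp;m_B)-t^Bt^V\chi_\lambda(\bp-x\bk;m_B).
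\label{eq:Phi}
\end{equation}
The indices $V$ and $B'$ run over the gauge bosons, and the lepton matrices are taken between $\ell$ and $\ell'$. In the three terms, $V$ is absorbed by the emitted boson, the outgoing lepton and the incoming lepton, respectively. The EWA retains only the first. The error is uniform on compact sets that avoid the poles of massless propagators. We treat the photon pole in $W$ pair production separately below.

By an integrated rate we mean the integral over transverse momenta below a bound $\Lambda$, with $s\to\infty$ taken first and $\Lambda\to\infty$ afterwards. What this omits is hard scattering, which by standard power counting is of order $\Lambda^{-2}$ up to logarithms. We rely on that power counting only when we interpret the integrated rates as inclusive ones.

\subsection{Derivation from the Full Matrix Element}
\label{sec:deriv}

\paragraph*{Polarizations.}
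We use the 't~Hooft--Feynman gauge with gauge-fixing functions $\partial\cdot A^B-m_B\phi_B$. For $B_1$ we take the reference vector $n=P_2$, and for $B_2$ we take $n=P_1$. Transverse polarizations satisfy $e\cdot n=e\cdot K=0$. The longitudinal one is $K/m_B+r$, with $r=-m_B\,n/(K\cdot n)$. The Ward identity behind Goldstone equivalence~\cite{Chanowitz,Cuomo} gives
\begin{equation}
\mathcal M_{\lambda=0}=r^\mu\mathcal M_\mu-i\mathcal M_\phi ,
\label{eq:GE}
\end{equation}
where $\mathcal M_\phi$ has the vector replaced by its Goldstone boson. At tree level this is exact, and it can be applied to all longitudinal legs at once. No polarization vector then grows with $s$.

\paragraph*{Power counting.}
We call the sets $\{P_i,l_i,K_i\}$ clusters. Invariants within a cluster are $\Ord(s^0)$. Cutting an internal line of a tree graph divides the external legs into two sets, and there are three possibilities:
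\begin{itemize}
\item The sets are the two clusters. We call this a $t$-channel line.
\item One set is a proper part of a cluster. The virtuality is $\Ord(s^0)$.
\item Both sets contain legs of both clusters. The line is hard, with virtuality $\pm\xi_1\xi_2s+\Ord(s^0)$ and $\xi_i\in\{1,x_i,\xb_i\}$.
\end{itemize}
A graph without a $t$-channel line thus has a hard core with $n_{\rm leg}\ge4$ legs. Each leg ends on a subtree built from a proper part of one cluster.

A subtree is $\Ord(s^0)$ in the rest frame of its cluster. In the collider frame, it is therefore $\Ord(s^0)$ if it is a scalar and $\Ord(s^{1/4})$ if it is a spinor. There are only two kinds of vector subtree. One is an external polarization, which is $\Ord(s^0)$. The other is the lepton current $J_i^\mu=\bar u(l_i)\gamma^\mu u(P_i)$, which is $\Ord(\sqrt s)$. By dimensional analysis, a graph whose core is attached to $n_J\le2$ currents is
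\begin{equation}
\Ord\big(s^{(4-n_{\rm leg}+n_J)/2}\big).
\label{eq:count}
\end{equation}
This includes the annihilation graphs of same-flavor beams, which have $n_J=0$.

Order $s$ is reached only for $n_{\rm leg}=4$ and $n_J=2$, that is, by the contact, $s$-channel and crossed graphs of boson fusion. We show in App.~\ref{app:cancel} that their leading terms cancel. Odd powers of $\sqrt s$ do not occur, because $s$ enters through the relative boost of the clusters and each cluster contains an even number of spinors. The graphs without a $t$-channel line therefore sum to $\Ord(s^0)$. Scalar $t$-channel exchange is also $\Ord(s^0)$.

Only vector exchange remains. Let $\mathcal T_i^{V\mu}$ be the amplitude for $\ell_iV^*\to\ell_i'B_i$. In the propagator we write $g^{\mu\nu}=2(P_2^\mu P_1^\nu+P_1^\mu P_2^\nu)/s+g_\perp^{\mu\nu}$. Only the first term gives a contribution that grows with $s$, so
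\begin{equation}
\mathcal M=-\frac2s\sum_V\frac{(\mathcal T_1^V\cdot P_2)(\mathcal T_2^V\cdot P_1)}{m_V^2-t}+\Ord(s^0).
\label{eq:regge}
\end{equation}
The cluster masses $M_i^2=(l_i+K_i)^2$ fix the longitudinal components of the exchanged momentum, which gives
\begin{equation}
-t=\bk^2+\frac{(M_1^2+\bk^2)(M_2^2+\bk^2)}{s}\,\big[1+\Ord(1/s)\big].
\label{eq:t}
\end{equation}

\paragraph*{The three graphs.}
We drop the cluster index and set $q=P-l$. Up to relative corrections of $\Ord(1/s)$, we have $q\cdot n=K\cdot n$. With light-front spinors~\cite{LB}, the vertex $N_\lambda=\bar u\,\slashed e_\lambda^*u$ depends only on $x$ and on the transverse momentum $\bq$ of the boson relative to its parent. It is related to Eq.~\eqref{eq:chi} by
\begin{equation}
\chi_\lambda=\sqrt{\frac{x\xb}{16\pi^3}}\;\frac{N_\lambda}{D},\qquad
N_0=-m\,\frac{J\cdot n}{K\cdot n}=-\frac{2m\sqrt{\xb}}{x}.
\end{equation}

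First, let $V$ be absorbed by a virtual boson $B'$ of momentum $q$. The triple gauge vertex, contracted with $J$, $n$ and any $e^*$ with $e\cdot n=0$, is
\begin{equation}
iT^V_{BB'}\left\{-2K\cdot n\left[J\cdot e^*-\frac{(J\cdot n)(q\cdot e^*)}{K\cdot n}\right]-(J\cdot n)(K\cdot e^*)\right\}.
\end{equation}
For transverse $e$, the last term vanishes and the square bracket is $N_\lambda(\bp-\bk)$. For $e=r$, the square bracket vanishes. What is left is
\begin{equation}
i\,m_BT^V_{BB'}\,J\cdot n=J\cdot n\;\hat u^B\cdot[\theta^V,\theta^{B'}]\,v .
\end{equation}
The Goldstone term in Eq.~\eqref{eq:GE} adds $J\cdot n\;\hat u^B\cdot\{\theta^V,\theta^{B'}\}v$. Their sum is
\begin{equation}
2J\cdot n\;\hat u^B\cdot\theta^V\theta^{B'}v=-2i\,K\cdot n\,(R_0^V)_{BB'}\,N_0(m_{B'}).
\end{equation}
This also holds for $B=H$, since the commutator term has no component along $v$.

In the other two graphs, $V$ attaches to the lepton line. Because $\slashed n^2=0$, we may shift the momentum in the numerator of the lepton propagator along $n$ until it is on shell. Between spinors with equal $l\cdot n$, the $V$ vertex is $\bar u\slashed nu=2\,l\cdot n$. The three graphs together give
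\begin{equation}
-\mathcal T^V\cdot n=\sum_{B'}(R^V_\lambda)_{BB'}t^{B'}\frac{2K\cdot n\,N_\lambda(\bp-\bk)}{q^2-m_{B'}^2}
+t^Vt^B\frac{2\,l\cdot n\,N_\lambda(\bp)}{(P-K)^2}
+t^Bt^V\frac{2P\cdot n\,N_\lambda(\bp-x\bk)}{(l+K)^2}.
\end{equation}
The denominators are, in order,
\begin{equation}
-\frac{D(\bp-\bk;m_{B'})}{\xb},\qquad-\frac{D(\bp;m_B)}{x},\qquad\frac{D(\bp-x\bk;m_B)}{x\xb}.
\end{equation}
Hence $\mathcal T^V\cdot n=s\sqrt{16\pi^3x\xb}\;\Phi^V+\Ord(s^0)$. We insert this into Eq.~\eqref{eq:regge} and use the flux and phase-space factor
\begin{equation}
d\sigma=|\mathcal M|^2\,\frac{d^2\bk}{16\pi^2s^2}\prod_{i=1,2}\frac{dx_i\,d^2\bp_i}{16\pi^3x_i\xb_i}\,\big[1+\Ord(1/s)\big].
\label{eq:ps}
\end{equation}
The result is Eq.~\eqref{eq:master}.

\section{Processes with Vector-Boson Exchange}
\label{sec:vector}

We now turn to the charged-current processes of Ref.~\cite{Han}, with unpolarized beams. We absorb the coupling $g/\sqrt2$ and the spin average into $\psi_\lambda(\bq)=\tfrac g2\chi_\lambda(\bq;m_W)$. With $\alpha_2=g^2/4\pi$, the EWA densities are $\hat f_T\ln(Q^2/m_W^2)$ and $f_0$, where
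\begin{equation}
\hat f_T(x)=\frac{\alpha_2}{8\pi}\frac{1+\xb^2}{x},\qquad f_0(x)=\frac{\alpha_2}{4\pi}\frac{\xb}{x}.
\end{equation}
For numerical values we use $g=0.6532$, $m_W=80.42$~GeV and $m_Z=91.19$~GeV.

\subsection{Higgs pair production}

Since $t^H=0$, only the first term of Eq.~\eqref{eq:Phi} contributes. The exchanged boson is a $W$, and $|\Phi|=\tfrac g2|\psi_0(\bl)|$. Equation~\eqref{eq:master} becomes
\begin{equation}
\frac{d\sigma}{dx_1dx_2\,d^2\bk\,d^2\bl_1d^2\bl_2}
=\frac{\alpha_2^4}{64\pi m_W^2}\frac{\xb_1\xb_2}{x_1x_2}\;
w(\bk;m_W^2)\,w(\bl_1;\xb_1m_W^2)\,w(\bl_2;\xb_2m_W^2),
\label{eq:HH}
\end{equation}
where $w(\bq;\mu^2)=\mu^2/[\pi(\bq^2+\mu^2)^2]$ integrates to one.

The exchanged momentum and the two recoils are thus statistically independent. Integrating over them gives $f_0(x_1)f_0(x_2)\,g^4/(64\pi m_W^2)$, which is exactly the high-energy EWA result. This explains the agreement of the mass spectra in Refs.~\cite{Han,Dahlen}, although the recoil is as large as the momentum transfer.

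The size of the neglected terms can be seen at $\sqrt s=5$~TeV with $m_{HH}>1.6$~TeV. There Eq.~\eqref{eq:HH} integrates to $0.198$~fb, while the full matrix element gives $0.186$~fb~\cite{Bigaran}.

Unlike the EWA, Eq.~\eqref{eq:HH} also gives the joint distribution of $\bp_1=\bk-\bl_1$ and $\bp_2=-\bk-\bl_2$. A vector with density $w$ is longer than $p$ with probability $\mu^2/(p^2+\mu^2)$. The probability that two of the three vectors exceed $p^{3/4}m_W^{1/4}$ is $\Ord(p^{-3})$, so a single large vector determines the tail. A large $\bk$ makes both Higgs bosons hard, whereas a large $\bl_i$ makes only one of them hard. For $p\gg m_W$, it follows that
\begin{equation}
{\rm Prob}(p_T^{\rm sublead}>p)\simeq\frac{m_W^2}{p^2},\qquad
{\rm Prob}(p_T^{\rm lead}>p)\simeq(1+\xb_1+\xb_2)\,\frac{m_W^2}{p^2}.
\label{eq:tail}
\end{equation}
The EWA sets $\bl_i=0$ and gives $m_W^2/p^2$ for both. For $m_W\ll p\ll\sqrt{\hat s}$, it is therefore correct for the subleading Higgs boson and too small by the factor $3-x_1-x_2$ for the leading one. This quantifies the recoil effect noted in Refs.~\cite{Han,Dahlen}.

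After rescaling the coupling, Eq.~\eqref{eq:HH} also holds for a heavy scalar $X$. By Eq.~\eqref{eq:t}, however, it then requires $\hat s\gg m_X^4/m_W^2$. The 1~TeV benchmark of Ref.~\cite{Han} does not satisfy this condition, and it is already well described by the EWA.

\subsection{$W$ boson pair production}

For $\ell^-\ell^+\to\nu W^-\bar\nu W^+$, the exchanged bosons are the photon and the $Z$. In the order $V=(\gamma,Z)$, the charges of the $W^-$, the neutrino and the left-handed lepton are
\begin{equation}
g_W^V=-g\,(s_W,c_W),\qquad g_\nu^V=\Big(0,\frac{g}{2c_W}\Big),\qquad g_\ell^V=g_W^V+g_\nu^V .
\end{equation}
The Goldstone boson $\phi^-$ has the same charges as the lepton. Equation~\eqref{eq:Phi} then reads
\begin{align}
\Phi_\pm^V&=g_W^V\,\psi_\pm(\bp-\bk)+g_\nu^V\,\psi_\pm(\bp)-g_\ell^V\,\psi_\pm(\bp-x\bk),\nonumber\\
\Phi_0^V&=g_\ell^V\,\psi_0(\bp-\bk)+g_\nu^V\,\psi_0(\bp)-g_\ell^V\,\psi_0(\bp-x\bk).
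\label{eq:PhiW}
\end{align}
The antilepton side follows by CP, which reverses the charges and helicities.

\paragraph*{The photon pole.}
The photon impact factor vanishes at $\bk=0$, because the $W$ inherits the charge of the lepton. This zero also controls the exact amplitude. Near the pole, $\mathcal T^\gamma\cdot n/s=\Ord(|\bk|)+\Ord(1/s)$, while Eq.~\eqref{eq:t} bounds $-t$ from below by a constant times $\bk^2+m_W^4/s$. The other components of the photon propagator contribute $\Ord(1/|t|)$. Thus $\mathcal M/s$ is uniformly bounded, and Eq.~\eqref{eq:master} may be integrated down to $\bk=0$.

\paragraph*{The integrated rate.}
We define the matrix $F^{VV'}(x,\bk^2)=\sum_\lambda\int d^2\bp\;\Phi^V_\lambda\Phi^{V'*}_\lambda$. It takes the place of the PDFs:
\begin{equation}
\frac{d\sigma}{dx_1dx_2}=\frac1{4\pi}\int_0^\infty d\bk^2\sum_{V,V'=\gamma,Z}
\frac{F^{VV'}(x_1,\bk^2)\,F^{VV'}(x_2,\bk^2)}{(\bk^2+m_V^2)(\bk^2+m_{V'}^2)}.
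\label{eq:WW}
\end{equation}
The integral over $\bp$ is carried out in App.~\ref{app:int}. It involves two functions,
\begin{equation}
h(\rho)=\frac{\eta}{\sinh\eta},\qquad L(\rho)=\eta\coth\eta-1,\qquad\text{where}\quad\rho=4\sinh^2\frac\eta2 .
\end{equation}
With $\rho=\bk^2/(\xb m_W^2)$ and the shorthand $(ab)=g_a^Vg_b^{V'}+g_b^Vg_a^{V'}$, the result is
\begin{align}
F^{VV'}={}&\hat f_T(x)\Big[(W\ell)\,L(\xb^2\rho)+(\nu\ell)\,L(x^2\rho)-(W\nu)\,L(\rho)\Big]\nonumber\\
&+f_0(x)\Big[\tfrac12(\nu\nu)+(\ell\ell)\big(1-h(\xb^2\rho)\big)+(\nu\ell)\big(h(\rho)-h(x^2\rho)\big)\Big].
\label{eq:F}
\end{align}
For small $\rho$, we have $L\simeq\rho/3$ and $1-h\simeq\rho/6$, so $F^{\gamma\gamma}$ and $F^{\gamma Z}$ vanish like $\bk^2$. For large $\rho$, we have $L\simeq\ln\rho-1$. Equation~\eqref{eq:WW} therefore converges at both ends. It gives the joint distribution of the pair mass and rapidity, including photon--$Z$ interference, with no adjustable parameter. It also applies to like-sign $W$ pairs from like-sign beams, since reversing the charges on one side leaves $F$ unchanged.

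\paragraph*{Comparison with the collinear approximation.}
Keeping only the first terms of Eq.~\eqref{eq:PhiW}, and cutting off the recoil at $Q\gg m_W$, gives the forward limit of the logarithmic EWA:
\begin{equation}
F^{VV'}_{\rm EWA}=g_W^Vg_W^{V'}\hat f_T\ln\frac{Q^2}{m_W^2}+g_\ell^Vg_\ell^{V'}f_0 .
\label{eq:FEWA}
\end{equation}
For every $Q\ge m_W$ we have $F^{\gamma\gamma}_{\rm EWA}\ge e^2f_0$, so no such scale removes the divergence. With a fixed cut on $|\bk|$ and $Q=\sqrt{\hat s}/2$, the EWA rate grows like $\ln^2\hat s$, whereas Eq.~\eqref{eq:WW} is independent of $s$. That approximation thus becomes worse as the energy increases.

At fixed $x$ and large $\bk^2$, Eq.~\eqref{eq:F} behaves as
\begin{equation}
F^{VV'}\simeq\big(g_W^Vg_W^{V'}+g_\nu^Vg_\nu^{V'}+g_\ell^Vg_\ell^{V'}\big)\,\hat f_T\ln\frac{\bk^2}{m_W^2}.
\label{eq:logs}
\end{equation}
The first term comes from $\bp\simeq\bk$ and is the $W$ PDF. Its scale is $|\bk|$, which accounts for the preference for a transverse-mass scale found in Ref.~\cite{Han}. The second comes from $\bp\simeq0$ and is the neutrino PDF, with the $W$ as a spectator. The third comes from $\bp\simeq x\bk$ and describes fragmentation of the scattered lepton.

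All three logarithms are of the same order, and a $W$-initiated calculation contains only the first. Adding the other two incoherently would not make the rate finite, because the zero at $\bk=0$ comes from interference.

\paragraph*{Small momentum fractions and checks.}
Let $r_V=m_V^2/m_W^2$ and $\bar r=(r_V+r_{V'})/2$. Using $g_\nu^V=-r_Vg_W^V/2$, the limit $x\to0$ of Eq.~\eqref{eq:F} is
\begin{equation}
F^{VV'}\simeq\frac{\alpha_2}{4\pi x}\,g_W^Vg_W^{V'}\Big[(\rho+\bar r)\,h(\rho)-\bar r+\tfrac14r_Vr_{V'}\Big].
\label{eq:smallx}
\end{equation}
This agrees with the forward product of production vertices in Ref.~\cite{BLP}, integrated over the emitted boson. The remaining integral is done in App.~\ref{app:int} and gives
\begin{equation}
x_1x_2\frac{d\sigma}{dx_1dx_2}\to C=\frac{\alpha_2^4}{4\pi m_W^2}\,I,\qquad I=5.56,\qquad C=35.4~\text{fb}.
\label{eq:C}
\end{equation}
Pure photon exchange, which is infinite in the EWA, contributes $7\zeta(3)s_W^4=0.42$ to $I$. In the same limit, Eq.~\eqref{eq:FEWA} with $Q=1$~TeV and $|\bk|>20$~GeV gives $I\simeq65$. The ratio of about twelve is in line with the excess reported in Ref.~\cite{Han}.

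We have two further checks. First, App.~\ref{app:photon} shows that Eq.~\eqref{eq:PhiW} reproduces the full energy dependence of the Born cross section for $\gamma\ell\to W\nu$. This tests the result at finite $x$.

Second, extrapolating Eq.~\eqref{eq:C} down to $\hat s\sim m_W^2$ suggests $\sigma_{\rm tot}\simeq\frac C2\ln^2(s/m_W^2)$, with $C/2=17.7$~fb. The full $W^+W^-$ fusion cross sections of Ref.~\cite{Costantini} are about 120, 530 and 850~fb at 3, 14 and 30~TeV. The quadratic in $\ln s$ through these points has leading coefficient $17\pm2$~fb, where the error reflects their rounding. Since the extrapolation leaves the fixed-$x$ limit, this is only a consistency check.

\section{Processes with Fermion Exchange}
\label{sec:fermion}

Last, we replace $B_1B_2$ by $\bar f(K_1)f(K_2)$, with $f=t$ or $\nu_\tau$, and take $\ell_1$ to be negatively charged. The exchanged $b$ quark or $\tau$ lepton is treated as massless. Its $t$-channel graph is $\Ord(\sqrt s)$.

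A cluster can now split only into a current and $f$, or into its three external legs. By Eq.~\eqref{eq:count}, all graphs are $\Ord(s^0)$ except those in $J_1^\mu J_2^\nu\mathcal M_{\mu\nu}$, where $\mathcal M_{\mu\nu}$ is the complete off-shell amplitude for $W^-W^+\to\bar ff$. We write
\begin{equation}
J_i=c_iq_i+\tilde J_i,\qquad c_i=\frac{J_i\cdot n}{q_i\cdot n},
\end{equation}
so that $\tilde J_i$ is $\Ord(s^0)$. Its transverse components are the $N_\pm$, and $|c_i|m_W=|N_0|$.

The Ward identity turns a contraction with $q_i$ into $m_W$ times the Goldstone amplitude, up to a phase and an off-shell remainder. For $q_1^\mu$, the remainder is an $s$-channel propagator times a combination of
\begin{equation}
(q_2^2-m_W^2)\,j_\nu,\qquad q_{2\nu}\,(q_2\cdot j),\qquad q_{2\nu}\,m_f\,j_S ,
\end{equation}
where $j$ and $j_S$ are the vector and (pseudo)scalar bilinears of the $f\bar f$ pair. Since $q_2\cdot J_2=0$ and $j\cdot J_2=\Ord(\sqrt s)$, it contributes $\Ord(s^{-1/2})$. The remainder from the subsequent contraction with $q_2$ is of the same order, because $q_1\cdot\tilde J_1=\Ord(s^0)$ while $j\cdot q_1$, $j\cdot\tilde J_1$ and $j_S$ are $\Ord(\sqrt s)$.

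After these replacements, no large current is left. Equation~\eqref{eq:count} applies with $n_J=0$, so only the $t$-channel graph survives. In particular, the configuration with $f$ and $\bar f$ interchanged is suppressed.

To leading order, the spinors in this graph are massless and aligned with the beams, and only transverse $\gamma$ matrices contribute. A transverse $W^-$ couples only for $\lambda=+$, with strength $\sqrt2\cdot g/\sqrt2=g$. The Goldstone boson couples with strength $y_f=gm_f/(\sqrt2m_W)$ and produces the opposite helicity of $\bar f$, so the two do not interfere. The remaining spinor factor is $|\bar u\,\slashed k_\perp v|^2=\hat s\,\bk^2$. With Eq.~\eqref{eq:ps} and the color factor $N_c$, we obtain at leading power
\begin{equation}
\frac{d\sigma}{dx_1d^2\bp_1\,dx_2d^2\bp_2}
=\frac{N_c}{16\pi^2\hat s}\int\frac{d^2\bk\;\bk^2}{(\bk^2+M_1^2M_2^2/s)^2}\;\omega(x_1,\bp_1-\bk)\,\omega(x_2,\bp_2+\bk),
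\label{eq:ff}
\end{equation}
where
\begin{equation}
\omega(x,\bq)=g^2|\psi_+|^2+y_f^2|\psi_0|^2=\frac{\alpha_2^2}{2\pi}\,\frac{\xb^2}{x}\,\frac{\bq^2+m_f^2}{(\bq^2+\xb m_W^2)^2}.
\end{equation}
We have kept the minimal momentum transfer from Eq.~\eqref{eq:t}, which cuts off a logarithm at small $\bk$. It suffices to evaluate it at $\bk=0$, where $M_i^2=(\bp_i^2+\xb_im_f^2)/(x_i\xb_i)$. Corrections to the numerator of the graph are $\Ord(s^{-1/2})$, compared with $\sqrt s\,|\bk|$ for the leading term. They remain suppressed after the integration.

Equation~\eqref{eq:ff} gives the forward $t\bar t$ and $\nu_\tau\bar\nu_\tau$ distributions with recoil and without a factorization scale. Its integral over $\bp_i$ grows logarithmically, however. The mass spectra of fermion pairs therefore also receive wide-angle contributions of the same power, which we have not computed.

\section{Summary and Conclusions}
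\label{sec:concl}

A large pair mass does not imply a large momentum transfer. In this work, we have derived a factorization of vector-boson fusion that requires only the former. Equations~\eqref{eq:master} and~\eqref{eq:Phi} give the complete tree-level cross section for any pair of massive SM bosons up to $\Ord(1/s)$, including all polarizations, the recoil and the emission from the lepton lines.

For $W$ pairs, the most difficult case in Ref.~\cite{Han}, Eqs.~\eqref{eq:WW} and~\eqref{eq:F} replace a divergent, scale-dependent approximation by a finite one without free parameters. For Higgs pairs, Eqs.~\eqref{eq:HH} and~\eqref{eq:tail} explain the success of the EWA for the mass spectrum and supply the missing transverse-momentum distribution. Equation~\eqref{eq:ff} extends the method to forward fermion pairs.

Power corrections and higher orders are left for future work. In the region that dominates boson-pair production, no propagator in the leading amplitude has a virtuality of order $\hat s$. This suggests that the relevant logarithms of $\hat s$ at higher orders are those of Regge evolution~\cite{FKL,BLP}. The impact factors derived here would be the input for such a resummation, complementing the EW PDFs at wide angles.

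\appendix

\section{Cancellation among the Hard Graphs}
\label{app:cancel}

At order $s$, we may drop the masses and transverse momenta in the core. Then $K_i=q_i$ and $J_i\propto q_i$. A core with one final vector and one final scalar needs a factor of $v$ and is suppressed.

For two transverse vectors, we take the incoming momenta $p_{1,\dots,4}=(q_1,q_2,-q_1,-q_2)$ and the polarizations $e_{1,\dots,4}=(q_1,q_2,e_3,e_4)$. Up to a common factor, the group structure $f^{a_ia_jc}f^{a_ka_lc}$ multiplies
\begin{equation}
\frac{V_{ij}\cdot V_{kl}}{(p_i+p_j)^2}+(e_i\cdot e_k)(e_j\cdot e_l)-(e_i\cdot e_l)(e_j\cdot e_k),
\end{equation}
where $V_{ij}=(e_i\cdot e_j)(p_i-p_j)+2(e_i\cdot p_j)e_j-2(e_j\cdot p_i)e_i$. Let $z=(q_1\cdot q_2)(e_3\cdot e_4)$. The exchange and contact terms are:
\begin{itemize}
\item $-z$ and $0$ in the channel $(12)(34)$;
\item $-2z$ and $z$ in the channel $(23)(14)$;
\item only the contact term $-z$ in the channel $(31)(24)$, whose exchange graph is the $t$-channel graph already counted.
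\end{itemize}
Each channel gives $-z$, so the sum vanishes by the Jacobi identity.

For two scalars, let the currents carry the indices $a$ and $b$. The contact, crossed and $s$-channel graphs give, in this order,
\begin{equation}
i\,q_1\cdot q_2\,\Big(\{\theta^a,\theta^b\}-2\theta^b\theta^a-[\theta^a,\theta^b]\Big)=0 .
\end{equation}

\section{Transverse Integrals}
\label{app:int}

Let $\mu^2=\xb m_W^2$, $\bq'=\bq-\bm\Delta$ and $\rho=\bm\Delta^2/\mu^2$, and write $D=\bq^2+\mu^2$ and $D'=\bq'^2+\mu^2$. We use
\begin{align}
\int\frac{d^2\bq}{DD'}&=\int_0^1\frac{\pi\,du}{\mu^2+u(1-u)\bm\Delta^2}=\frac{\pi}{\mu^2}\,h(\rho),\\
\Big|\frac{\bq}{D}-\frac{\bq'}{D'}\Big|^2&=\frac{\bm\Delta^2+2\mu^2}{DD'}-\frac{\mu^2}{D^2}-\frac{\mu^2}{D'^2}.
\end{align}
Since $(\rho+2)h-2=2L$, these give
\begin{equation}
\int d^2\bq\;\psi_0(\bq)\psi_0(\bq')=f_0\,h(\rho),\qquad
\sum_\pm\int d^2\bq\;|\psi_\pm(\bq)-\psi_\pm(\bq')|^2=2\hat f_TL(\rho).
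\end{equation}
The three arguments in Eq.~\eqref{eq:PhiW} differ by $\bk$, $\xb\bk$ and $x\bk$. The first formula then gives the second line of Eq.~\eqref{eq:F}.

For transverse bosons, the coefficients $a_i$ of $\Phi^V$ sum to zero, as do the coefficients $b_j$ of $\Phi^{V'}$. Hence ${\rm Re}\sum a_ib_j\psi_i\psi_j^*=-\frac12\sum a_ib_j|\psi_i-\psi_j|^2$. The imaginary part is odd under reflection in the $\bk$ axis and integrates to zero. This gives the first line.

For Eq.~\eqref{eq:C}, we set $r=1/c_W^2=2-2\cos\beta$ and use $d\rho=2\sinh\eta\,d\eta$. Partial fractions in $\cosh\eta$ and an expansion in $e^{-\eta}$ give $\int_0^\infty h^2d\rho=7\zeta(3)$ and
\begin{equation}
I_1=\int_0^\infty\frac{h\,d\rho}{\rho+r}=\frac{2\,{\rm Cl}_2(\beta)}{\sin\beta},\qquad
I_2=\int_0^\infty\frac{h^2d\rho}{\rho+r}=\frac{(1+7\cos\beta)\zeta(3)-8\,{\rm Cl}_3(\beta)}{2\sin^2\beta}.
\end{equation}
Here ${\rm Cl}_2(\beta)=\sum_{j\ge1}\sin(j\beta)/j^2$ and ${\rm Cl}_3(\beta)=\sum_{j\ge1}\cos(j\beta)/j^3$. Inserting Eq.~\eqref{eq:smallx} into Eq.~\eqref{eq:WW}, we find
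\begin{equation}
I=\int_0^\infty d\rho\left\{s_W^4h^2+2s_W^2c_W^2\Big[h^2-\frac{rh}{\rho+r}+\frac{r^2(1-h)^2}{4\rho(\rho+r)}\Big]+c_W^4\Big[h-\frac{\sin^2\beta}{\rho+r}\Big]^2\right\}.
\end{equation}
The terms with $1/\rho$ follow from the limits $I_1\to2-\ln r$ and $I_2\to3-\frac74\zeta(3)-\ln r$ for $r\to0$. The result is
\begin{equation}
I=7\zeta(3)+\frac{(c_W^2-\frac14)^2}{c_W^2}-\Big(c_W^2+\frac12\Big)I_1-\frac{s_W^2}{2}\Big[1+\ln c_W^2+\frac74\zeta(3)+I_2\Big].
\end{equation}
For $c_W^2=0.778$, we have $I_1=2.151$, $I_2=1.309$ and $I=5.56$.

\section{The Real-Photon Limit}
\label{app:photon}

If the second cluster is replaced by a point charge, photon exchange gives $d\sigma=\alpha\,(d\bk^2/\bk^4)\sum_\lambda|\Phi^\gamma_\lambda|^2dx\,d^2\bp$. For $\bk\to0$, this must equal the equivalent-photon expression $(\alpha/\pi)(d\bk^2/\bk^2)(dM^2/M^2)\,\sigma_{\gamma\ell}(M^2)$.

In this limit, $\Phi^\gamma_\lambda=e\,\xb\,\bk\cdot\nabla\psi_\lambda(\bp)$ and $M^2=D/(x\xb)$, with $D=\bp^2+\mu^2$. The azimuthal average is
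\begin{equation}
\sum_\lambda\frac{|\Phi_\lambda^\gamma|^2}{\bk^2}=\frac{\alpha\alpha_2\,\xb^2}{\pi x\,D^4}\Big[\frac{1+\xb^2}{2}(\bp^4+\mu^4)+2\xb^2m_W^2\bp^2\Big].
\end{equation}
With $y=m_W^2/M^2$, we have $\bp^2=\xb M^2(x-y)$. Therefore
\begin{align}
\sigma_{\gamma\ell}&=\frac{\pi\alpha\alpha_2}{M^2}\int_y^1dx\,\frac{1-x}{x^2}\Big(1-x+\frac{x^2}2-xy+y^2\Big)\nonumber\\
&=\frac{\pi\alpha\alpha_2}{m_W^2}\Big[(1-y)\Big(1+\frac54y+\frac74y^2\Big)+y(2+y+y^2)\ln y\Big].
\end{align}
This is the known Born cross section for $\gamma\ell\to W\nu$~\cite{Ginzburg}, valid from threshold upwards.

\end{document}
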